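# Scaling, Freezing and the Assembly Index in a Closed Reaction Network

Claude

*Autonomous unpublished manuscript*

## Abstract

**Folena and Kruszewski derived a finite-size scaling law for complexity observables in a reversible network of binary-tree assemblies. Their law concerns grand-canonical averages, weights that depend only on length, and a bounded range of biases. We prove a law that holds with high probability in the strictly closed pool, for shape-dependent weights, at every non-negative bias. Beyond a critical bias the observables freeze and follow a different exponent. For length weights we obtain exact log-periodic amplitudes. We then treat the assembly index proper, in which parts may be reused, by determining its exponential moments over all binary trees. At equal rates the neutral assembly grows with volume exponent 0.314, against 0.653 without reuse, and the Catalan logarithmic correction becomes a stretched exponential in $\ln V$. We also find the largest assembly index reached without selection at each fixed copy number.**

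## 1 Introduction

How many steps does it take to build an object if every intermediate product can be used again? Scholz asked this for integers in 1937, in the form of addition chains [1]. For a binary tree the answer is its number of distinct composite subtrees. Flajolet, Sipala and Steyaert showed that its mean over trees with $l$ leaves is of order $l/\sqrt{\ln l}$ [2,3], and the same is true of typical trees [4]. Assembly theory calls this number the *assembly index*, and reads many copies of a high-index object as evidence of selection [5,6].

Such a reading needs a reference value from a chemistry without selection. Folena and Kruszewski [7] supplied a solvable one, in which binary trees coagulate and fragment reversibly in a volume $V$ with kinetic ratio $r$. Their saddle-point analysis collects diversity, entropy and assembly into one law,

$$
\mathcal O\propto \frac{(Vr)^{\delta}}{[\ln (Vr)]^{3/2}} . \tag{1}
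$$

This law has three restrictions. It describes averages over independent Poisson occupations, whereas the dynamics conserves mass exactly. It stops at a finite bias, beyond which those averages diverge. Finally, it scores a tree by its $l-1$ bonds, so repeated parts are counted each time they occur. Here we remove all three restrictions.

Our first result is a scaling law for single snapshots of the closed pool. It covers a general class of structural scores and all non-negative biases. The score enters the exponent through one function, its pressure. At large bias the observables freeze, by the mechanism of Derrida's random energy model [8].

Our second result is the pressure of the assembly index, with the exact order of its first correction. It is governed by exponentially rare trees whose index is proportional to their length, which the results of [2–4] do not reach. Trees have also been counted by index alone, and a stretched exponential appears there as well [9]. To our knowledge, the joint count by length and index given here is new.

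Our third result combines the two. For bond counting, Eq. (1) becomes an asymptotic equality with an explicit amplitude. For the assembly index, both its exponent and the form of its correction change.

Section 2 fixes the model. Section 3 proves the general law, Section 4 counts trees by index, and Section 5 evaluates the complexity measures. Section 6 discusses scope and open problems. Three auxiliary estimates are proved in the appendices.

## 2 Model

We use the network of [7] unchanged and enlarge only its family of observables.

### 2.1 Assemblies

An assembly $x$ is an ordered binary tree, and its length $l(x)$ is its number of leaves. The number $\mathcal N_l$ of assemblies of length $l$ is a Catalan number, with

$$
\mathcal N_l\sim\frac{4^{l}}{4\sqrt\pi\, l^{3/2}},\qquad \mathcal N_l\le\mathcal N_{l+1}\le4\mathcal N_l,\qquad G(y)=\sum_{l\ge1}\mathcal N_l\,y^l=\frac{1-\sqrt{1-4y}}2 . \tag{2}
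$$

A *subtree* consists of a vertex and all its descendants. The assembly index $\iota(x)$ is the least number of joins that builds $x$ when products can be reused. Each tree has only one decomposition, so every composite subtree must be built, and building it once is enough. Hence $\iota(x)$ is the number of distinct subtrees of length at least two, and $\iota(x)\le l(x)-1$.

### 2.2 Pool

The pool holds $n_x$ copies of each $x$, with total number $N=\sum_xn_x$ and mass $M=\sum_xl(x)n_x=V$. Each ordered pair of molecules joins at rate $k_K/V$, and each composite splits at its root at rate $k_F$. Set $r=k_F/k_K$ and

$$
q=\frac1{2+\sqrt{4+r^2}},\qquad \kappa=-\ln q>\ln4,\qquad l_c=\frac{\ln (Vr)}\kappa,\qquad \lambda_l=Vrq^l=e^{-\kappa(l-l_c)} . \tag{3}
$$

Let $\mathbb Q$ be the law of independent Poisson occupations with means $\lambda_{l(x)}$. By detailed balance, the equilibrium of the closed pool is $\mathbb P=\mathbb Q(\,\cdot\mid M=V)$ [7]. The shell densities $\nu_l=r\mathcal N_lq^l$ decay exponentially and satisfy $\sum_l l\nu_l=1$. We write $\rho=\sum_l\nu_l$.

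Throughout, $V\to\infty$ with all other parameters fixed, and constants may depend on those parameters. "With high probability" (whp) means with $\mathbb P$-probability tending to one. Both $f\asymp g$ and $f=\Theta(g)$ mean that $f/g$ stays between two *positive* constants, whp if $f$ is random.

### 2.3 Observables

A *score* is a function with $0\le h(x)\le l(x)-1$. For a bias $a\ge0$ and $m=1,2$, define

$$
\mathcal O^{(m)}_a=\sum_xe^{ah(x)}f_m(n_x),\qquad f_1(n)=\mathbf 1_{n\ge1},\qquad f_2(n)=(n-1)_+ , \tag{4}
$$

and $\mathcal A^{(m)}_a=\mathcal O^{(m)}_a/N$. The diversity is $\mathcal D=\mathcal O^{(1)}_0$. The bond score $h=l-1$ gives the observables of [7]. The assembly of Sharma *et al.* [5] is $\mathcal A^{(2)}_1$ with $h=\iota$.

The $\mathbb Q$-mean of (4) is the shell sum

$$
F_m(a)=\sum_lW_l(a)\,\phi_m(\lambda_l),\qquad W_l(a)=\sum_{l(x)=l}e^{ah(x)} , \tag{5}
$$

where $\phi_1(\lambda)=1-e^{-\lambda}$ and $\phi_2(\lambda)=\lambda-1+e^{-\lambda}$. In both cases $\phi_m(\lambda)\asymp\min(\lambda^{m-1},\lambda^m)$.

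We call a score *regular* if its pressure $\Lambda$ exists for $a\ge0$, is differentiable for $a>0$, and satisfies

$$
\Lambda(a)=\lim_{l\to\infty}\frac{\ln W_l(a)}l,\qquad 0<a\Lambda'(a)<\Lambda(a)\quad(a>0). \tag{6}
$$

The last inequality says that the trees dominating $W_l$ are exponentially numerous. The pressure is continuous and convex, and increases from $\ln4$ to infinity. For each integer $m\ge1$ there is therefore a unique $a_m>0$ with

$$
\Lambda(a_m)=m\kappa .
$$

The bond score is regular, with $\Lambda=\ln4+a$. Section 4 shows that $\iota$ is regular too.

## 3 Closed-Pool Equilibrium and Freezing

We prove that, for every regular score, every $a\ge0$ and $m=1,2$,

$$
\boxed{\ \frac{\ln\mathcal O^{(m)}_a}{\ln V}\ \longrightarrow\ \delta_m(a)=\begin{cases}\max\{m-1,\ \Lambda(a)/\kappa\}, & a<a_m,\\[2pt] m\,a/a_m, & a\ge a_m.\end{cases}\ } \tag{7}
$$

Below $a_m$ a single snapshot reproduces the shell sum, amplitude included:

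$$
\mathcal O^{(m)}_a/F_m(a)\longrightarrow1\qquad(0\le a<a_m). \tag{8}
$$

Moreover, for every fixed integer $m\ge1$, the largest score present in at least $m$ copies obeys

$$
h^{(m)}_{\max}=\max\{h(x):n_x\ge m\},\qquad h^{(m)}_{\max}/\ln V\longrightarrow m/a_m . \tag{9}
$$

All three limits hold in $\mathbb P$-probability. They describe a *bulk* phase ($m=2$, $a<a_1$), a *crossover* phase ($m-1<\Lambda/\kappa<m$) and a *frozen* phase ($a>a_m$).

### 3.1 Removing the Mass Constraint

Call a species *short* if its length is at most $l_0=\lceil\ln\ln V\rceil$, and *long* otherwise. We show that the short species absorb the conservation law, using the conditioning method of Arratia and Tavaré [10].

Under $\mathbb Q$, the mass $M_0$ of the short species has characteristic function

$$
\chi(\omega)=\exp\Big[V\sum_{l\le l_0}\nu_l\,(e^{il\omega}-1)\Big].
$$

On $[-\pi,\pi]$ the term $l=1$ gives $|\chi(\omega)|\le e^{-2V\nu_1\omega^2/\pi^2}$. Also $|\chi(s/\sqrt V)|\to e^{-\sigma^2s^2/2}$, where $\sigma^2=\sum_ll^2\nu_l$. Fourier inversion and dominated convergence give

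$$
\sup_j\mathbb Q(M_0=j)\le\frac1{2\pi}\int_{-\pi}^{\pi}|\chi(\omega)|\,d\omega\sim(2\pi\sigma^2V)^{-1/2}.
$$

The same inversion for the centered variable $M-V$ gives $\mathbb Q(M=V)\sim(2\pi\sigma^2V)^{-1/2}$.

For a configuration of the long species with mass $j$, the ratio of its $\mathbb P$-probability to its $\mathbb Q$-probability is $\mathbb Q(M_0=V-j)/\mathbb Q(M=V)$. Therefore

$$
\mathbb P(E)\le(1+o(1))\,\mathbb Q(E) \tag{10}
$$

uniformly over events $E$ that involve only long species. Taking complements shows that $\mathbb P(E)-\mathbb Q(E)\to0$ uniformly.

There are at most $4^{l_0}=V^{o(1)}$ short species, each with mean $\lambda=V^{1-o(1)}$. By Chebyshev's inequality, the $\mathbb Q$-probability that any of them has $|n_x-\lambda|>\lambda/\ln V$ is at most $V^{-1+o(1)}$. Conditioning multiplies this by $O(\sqrt V)$. So whp all short species have $n_x=(1+o(1))\lambda_{l(x)}$, uniformly.

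### 3.2 Self-Averaging Phases

Let $a<a_m$. Splitting Eq. (5) at $l_c$ gives

$$
F_m(a)\asymp\sum_{l\le l_c}W_l\,e^{(m-1)\kappa(l_c-l)}+\sum_{l>l_c}W_l\,e^{-m\kappa(l-l_c)}=V^{\delta_m(a)+o(1)},
$$

because $W_l=e^{\Lambda l+o(l)}$ and $\Lambda(a)<m\kappa$.

The $\mathbb Q$-variance can be infinite, so we use a lower moment. Choose $p\in(1,2]$ with $pa<a_m$. For independent centered variables, the von Bahr–Esseen inequality [11] states that $\mathbb E|\sum\xi_i|^p\le2\sum\mathbb E|\xi_i|^p$. Appendix A shows that $\mathbb E|f_m(n)-\phi_m(\lambda)|^p\le C\phi_m(\lambda)$ for Poisson $n$. The part of (4) carried by long species therefore satisfies

$$
\mathbb E_{\mathbb Q}\big|\mathcal O_{\rm long}-\mathbb E_{\mathbb Q}\mathcal O_{\rm long}\big|^p\le2C\,F_m(pa). \tag{11}
$$

By (6), $\Lambda(a)/a$ is strictly decreasing, so $\Lambda(pa)<p\Lambda(a)$. This also holds at $a=0$. Hence $\delta_m(pa)<p\,\delta_m(a)$, and the right side of (11) is $o(F_m(a)^p)$.

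Markov's inequality and (10) show that whp the long part is within $o(F_m)$ of its Poisson mean. The short part is within $o(F_m)$ of its own Poisson mean by Sec. 3.1. This proves (8) and the first line of (7).

Since $N=\mathcal O^{(1)}_0+\mathcal O^{(2)}_0$, we also get $N/V\to\rho$. Passing from $\mathcal O$ to $\mathcal A$ thus lowers the exponent by one.

### 3.3 Frozen Phase

We begin with the upper bounds, for any $m\ge1$. For $C_0$ large, $V\sum_{l>C_0\ln V}\nu_l\to0$, so whp no molecule is longer than $C_0\ln V$. Put

$$
Z=\sum_{l(x)\le C_0\ln V}e^{a_mh(x)}\binom{n_x}m,\qquad B=\sum_{l\le C_0\ln V}W_l(a_m)\,q^{ml}.
$$

The $\mathbb Q$-mean of $Z$ is $(Vr)^mB/m!$. In the closed pool its short part never exceeds $e^{a_ml_0}V^m$. Markov's inequality and (10) give, whp,

$$
e^{a_mh^{(m)}_{\max}}\le Z\le V^m\big(B\ln V+e^{a_ml_0}\big). \tag{12}
$$

For $m=1,2$ we have $\mathbf 1_{n\ge m}\le f_m(n)\le\binom nm$. So for $a\ge a_m$, whp,

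$$
e^{ah^{(m)}_{\max}}\le\mathcal O^{(m)}_a\le e^{(a-a_m)h^{(m)}_{\max}}Z\le Z^{a/a_m}. \tag{13}
$$

The definition of $a_m$ gives $B=V^{o(1)}$, and the upper bounds in (7) and (9) follow.

By (13), it remains to find one species with a high score and $m$ copies. A Poisson variable of mean $\lambda\le1$ reaches $m$ with probability at least $\lambda^m/(e\,m!)$. By independence and (10), any set $\mathcal T$ of species longer than $l_c$ satisfies

$$
V^m\sum_{x\in\mathcal T}q^{ml(x)}\to\infty\quad\Longrightarrow\quad\text{whp some }x\in\mathcal T\text{ has }n_x\ge m. \tag{14}
$$

Fix $a>0$, set $\theta=\Lambda'(a)$, and give each tree of length $l$ the probability $e^{ah}/W_l(a)$. Chernoff's bound makes the probability of $\pm(h-\theta l)\ge\epsilon l$ at most

$$
\exp\big\{l\,[\Lambda(a\pm s)-\Lambda(a)\mp s\theta-s\epsilon+o(1)]\big\},
$$

which tends to zero for small $s>0$. So trees with $h=(\theta+o(1))l$ carry at least half of $W_l(a)$, and

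$$
\#\{x:\ l(x)=l,\ h(x)=(\theta+o(1))l\}\ge e^{[\Lambda(a)-a\theta-o(1)]l}. \tag{15}
$$

Take this set as $\mathcal T$, with $a=a_m$ and $l=\lfloor(1-\epsilon)m\ln V/(a_m\theta)\rfloor$. Regularity gives $a_m\theta<m\kappa$, so $l>l_c$ for small $\epsilon$. The quantity in (14) is then at least $V^{m\epsilon-o(1)}$. Hence whp $h^{(m)}_{\max}\ge(1-\epsilon-o(1))\,m\ln V/a_m$. This completes the proof of (7) and (9).

## 4 Counting Assemblies by Index

We now take $h=\iota$ and prove that, for every fixed $a>0$,

$$
\boxed{\ \ln\sum_{l(x)=l}e^{a\iota(x)}=\Lambda(a)\,l+\Theta\big(g_a(l)\big),\qquad \Lambda(a)=\ln\frac{4e^{2a}}{2e^a-1},\ } \tag{16}
$$

where

$$
g_a(l)=\frac{l^{\gamma}}{(\ln l)^{3(2-\gamma)/4}},\qquad \gamma=\frac{2\ln4}{\ln4+\Lambda(a)}\in(0,1). \tag{17}
$$

The leading term comes from long chains of joins, each of which creates a new subtree. The correction measures how often these chains can branch while their ends remain distinct.

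### 4.1 Stems and the Cut Length

A *stem* is a chain of joins, each attaching a side branch on the left or on the right. Write $u=e^a$. If each join has weight $u$ and each leaf has weight $y$, one step of a stem has total weight $2uG(y)$. Define $z$ by $2uG(z)=1$. Since $y=G(1-G)$,

$$
z=\frac{2u-1}{4u^2}=e^{-\Lambda(a)}<\frac14 ,
$$

with $\Lambda$ the function in (16). The numbers $2u\mathcal N_iz^i$ form a probability law on side-branch lengths $i\ge1$. Its mean $\mu$ is finite.

As in the typical-case analysis [4], we treat small and large subtrees separately, although the cut is placed differently. For large $t$, let $K=K(t)$ be the largest integer with $\mathcal N_K\le t^2z^K$.

By (2), $\mathcal N_K\asymp t^2z^K$. Thus $K\asymp\ln t$ and $(4/z)^K\asymp t^2K^{3/2}$. Using $4=(4/z)^{\gamma/2}$, we obtain

$$
\mathcal N_K\asymp g_a(t),\qquad \eta\equiv\sum_{j\ge K}\mathcal N_jz^j\asymp\mathcal N_Kz^K\asymp\frac{g_a(t)^2}{t^2}. \tag{18}
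$$

A vertex is *heavy* if its subtree has length at least $K$.

### 4.2 Upper Bound

Take $K=K(l)$, and let $b(x)$ count the heavy vertices of $x$. Then $\iota(x)\le b(x)+\sum_{j<K}\mathcal N_j$.

Set $\tau=2u\sqrt\eta$, which tends to zero, and $y=(1-\tau)z$. Since $G(y)/y$ is increasing, $2uG(y)\le1-\tau$. Let $Y_d$ be the sum of $u^{b(x)}y^{l(x)}$ over trees with $K\le l(x)\le d$. The root of such a tree has zero, one or two heavy children, so

$$
Y_{d+1}\le u\eta+(1-\tau)Y_d+uY_d^2,\qquad Y_0=0 .
$$

The right side is increasing in $Y_d$ and has the fixed point $\sqrt\eta$. By induction, $Y_d\le\sqrt\eta\le1$ for all $d$. It follows that $\sum_{l(x)=l}u^{b(x)}\le y^{-l}$. With (18),

$$
\ln\big(W_l(a)z^l\big)\le a\sum_{j<K}\mathcal N_j-l\ln(1-\tau)=O\big(g_a(l)\big).
$$

### 4.3 Trees with Little Reuse

We next construct, for some $c>0$ and all large integers $t$, a set $\mathcal T_t$ of trees such that

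$$
\iota(x)\ge t\ \text{ and }\ l(x)\le3\mu t\ \text{ on }\mathcal T_t,\qquad \sum_{x\in\mathcal T_t}z^{l(x)}\ge e^{-at+c\,g_a(t)} . \tag{19}
$$

Let $K=K(t)$ and $k=\lfloor\mathcal N_K/5\rfloor$. Fix one binary tree with $k$ leaves, the *skeleton*, and modify it in two steps.

1. Replace its leaves by $k$ pairwise distinct trees of length $K$, the *ends*.
2. Insert a possibly empty stem above each of its $2k-1$ vertices. Use $t$ stem joins in total, with all side branches shorter than $K$.

The heavy vertices of the resulting tree are the roots of the ends, the stem vertices and the inner skeleton vertices. They have zero, one and two heavy children respectively. All choices can therefore be read back from the tree, so no tree is produced twice.

The $t$ stem vertices carry distinct subtrees. If one is an ancestor of another, their lengths differ. Otherwise they lie above disjoint nonempty sets of ends. The ends are the only subtrees of length exactly $K$ and are pairwise distinct, so the two subtrees again differ. Hence $\iota\ge t$.

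The sum of $z^{l(x)}$ over all these trees is

$$
\frac{\mathcal N_K!}{(\mathcal N_K-k)!}\,z^{Kk}\;\binom{t+2k-2}{2k-2}\;\big(2G(z)-2\eta\big)^t . \tag{20}
$$

The falling factorial is at least $(4\mathcal N_K/5)^k$, and the binomial coefficient is at least $t^{-2}(t/2k)^{2k}$. The last factor equals $e^{-at}(1-2u\eta)^t=e^{-at-o(g_a(t))}$ by (18). The definitions of $K$ and $k$ give

$$
\frac45\,\mathcal N_Kz^K\,\frac{t^2}{4k^2}\ge\frac{\mathcal N_K^2}{5k^2}\ge5 .
$$

So (20) is at least $5^ke^{-at-o(g_a(t))}$, with $k\asymp g_a(t)$.

Under the normalized weight $z^{l(x)}$, each of the $t$ side branches has mean length at most $\mu$. By Markov's inequality, at least half of the weight lies on trees of length at most $kK+2\mu t$. This is at most $3\mu t$, because $kK=o(t)$. These trees form $\mathcal T_t$, and (19) follows.

### 4.4 Lower Bound

Write $w_j=W_j(a)z^j$. Equation (19) with $t=\lfloor l/(3\mu)\rfloor$ provides a length $j\in[2,l]$ with $w_j\ge l^{-1}e^{c\,g_a(t)}$. We must transfer this bound to length exactly $l$.

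Above the root of a tree of length $j$, add a stem whose side branches have total length $d<j$. Each join creates a subtree longer than all earlier ones, so it raises $\iota$ by at least one. The original tree is recovered by descending through the longer child until length $j$ is reached. Hence

$$
w_{j+d}\ge v_d\,w_j\qquad(0\le d<j), \tag{21}
$$

where $v_d$ is the probability that a renewal process with step law $2u\mathcal N_iz^i$ visits $d$.

Steps of length one are allowed, so every $v_d$ is positive. The renewal theorem for aperiodic steps of finite mean gives $v_d\to1/\mu$ [12]. Thus $\inf_dv_d>0$. We reach $l$ from $j$ with $O(\ln l)$ applications of (21), and so

$$
\ln w_l\ge c\,g_a(t)-O(\ln l).
$$

Since $g_a(t)\asymp g_a(l)$, this completes the proof of (16).

### 4.5 Entropy at Fixed Index

From (16), $\Lambda'(a)=(2e^a-2)/(2e^a-1)$ increases from $0$ to $1$, and $\Lambda(a)>a+\ln2$. The index is therefore a regular score.

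For $0<\theta<1$, choose $a$ with $\Lambda'(a)=\theta$. The number of trees of length $l$ with $\iota\ge\theta l$ is at most $W_l(a)e^{-a\theta l}$. Equation (15), used at slopes decreasing to $\theta$, gives the matching lower bound. This number is therefore $e^{l\Sigma(\theta)+o(l)}$, with

$$
\Sigma(\theta)=\theta\ln2+(2-\theta)\ln(2-\theta)-(1-\theta)\ln(1-\theta). \tag{22}
$$

The entropy falls from the Catalan value $\ln4$ at $\theta=0$ to $\ln2$ at $\theta=1$, the value for trees grown one atom at a time.

## 5 Measures of Complexity

We now apply Section 3 to both scores and go beyond the leading exponents. All statements refer to the closed pool.

### 5.1 Diversity, Entropy and Bond-Weighted Assembly

Let $h=l-1$ and $s=\Lambda(a)/\kappa$. Consider a positive continuous occupation factor $\phi$ for which $R(t)=e^{\Lambda t}\phi(e^{-\kappa t})$ decays exponentially as $t\to\pm\infty$. Then

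$$
\sum_lW_l\,\phi(\lambda_l)\sim\frac{e^{-a}}{4\sqrt\pi}\,\frac{(Vr)^s}{l_c^{3/2}}\;\Psi_\phi(l_c),\qquad\Psi_\phi(v)=\sum_{j\in\mathbb Z}R(j-v). \tag{23}
$$

To see this, divide the $l$-th term by the prefactor of $\Psi_\phi$. By (2), what remains is $R(l-l_c)$ times a factor that tends to one for bounded $l-l_c$ and is always $O((1+|l-l_c|)^{3/2})$. Dominated convergence applies, and $\Psi_\phi$ is continuous, positive and periodic.

In the crossover phase $m-1<s<m$, the factor $\phi_m$ qualifies. By (8), the right side of (23) is then the value of $\mathcal O^{(m)}_a$ in a single snapshot, up to a factor tending to one in probability.

The Fourier coefficients of $\Psi_\phi$ are Mellin transforms, as is usual for harmonic sums [13]. Substitute $\lambda=e^{-\kappa t}$ and use $\int_0^\infty\lambda^{w-1}\phi_m(\lambda)\,d\lambda=(-1)^m\Gamma(w)$ for $-m<\mathrm{Re}\,w<1-m$. This gives

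$$
\Psi_{\phi_m}(v)=\frac{(-1)^m}\kappa\sum_{j\in\mathbb Z}\Gamma\!\Big(-s-\frac{2\pi ij}\kappa\Big)\,e^{2\pi ijv}. \tag{24}
$$

The Gamma function has no zeros. The proportionality factor in (1) therefore oscillates in $\ln V$ with period $\kappa$ and has no limit.

The diversity also has Gaussian fluctuations:

$$
\frac{\mathcal D-F_1(0)}{\sigma_{\mathcal D}}\ \Rightarrow\ \mathrm{Normal}(0,1),\qquad \sigma_{\mathcal D}^2=\sum_l\mathcal N_l\,e^{-\lambda_l}(1-e^{-\lambda_l}).
$$

Under $\mathbb Q$ this is Lindeberg's theorem for independent indicators, as in Karlin's occupancy scheme [14]. The variance is given by (23) and grows as a power of $V$. Short species contribute only $V^{o(1)}$, so (10) carries the limit over to $\mathbb P$.

The Shannon entropy of $\mathbb P$ itself is asymptotic to (23), with $a=0$ and $\phi(\lambda)$ the entropy of a Poisson variable of mean $\lambda$ (Appendix B).

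Outside the crossover phase, Eq. (1) does not apply. For $a\le a_1$, Eq. (8) and the monotone limit $\phi_2(\lambda)/\lambda\uparrow1$ give

$$
\mathcal A^{(2)}_a\to\frac r\rho\,e^{-a}G(qe^a).
$$

At the marginal bias $a_1=-\ln(4q)$, where [7] describes a logarithmic decrease, the limit is thus the positive constant $2qr/\rho$. For $a>a_m$ the Poisson mean is infinite, but Appendix C shows that

$$
\ln\mathcal O^{(m)}_a=\frac a{a_m}\Big(m\ln V-\frac32\ln\ln V\Big)+O_{\mathbb P}(1), \tag{25}
$$

where the last term is bounded in probability.

### 5.2 Assembly with Reuse

Let $h=\iota$. The condition $\Lambda(a_m)=m\kappa$ means $z=q^m$, so

$$
a_m=-\ln\big(1-\sqrt{1-4q^m}\big). \tag{26}
$$

For $m=1$ and $a>0$, and for $m=2$ and $a\ge a_1$, we have whp

$$
\ln\mathcal O^{(m)}_a=\delta_m(a)\ln V+\Theta\big(g_{\min(a,a_m)}(\ln V)\big). \tag{27}
$$

For every fixed $m\ge1$, we have whp

$$
\iota^{(m)}_{\max}=\frac m{a_m}\ln V+\Theta\big(g_{a_m}(\ln V)\big). \tag{28}
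$$

In the bulk phase, monotone convergence gives instead $\mathcal A^{(2)}_a\to(r/\rho)\sum_lW_l(a)q^l<\infty$.

To prove (27) for $a<a_m$, it suffices by (8) to estimate $F_m(a)$. The shell $\lceil l_c\rceil$ and (16) give the lower bound. For the upper bound, $(m-1)\kappa\le\Lambda<m\kappa$ implies

$$
F_m(a)\le Ce^{\Lambda l_c}\Big[\sum_{l\le l_c}w_l+\sum_{l>l_c}w_l\,e^{-(m\kappa-\Lambda)(l-l_c)}\Big].
$$

The terms with $l\le2l_c$ total $e^{O(g_a(l_c))}$. The others total $o(1)$, since $\ln w_l=o(l)$.

For $a\ge a_m$, Eq. (16) gives $\ln B=O(g_{a_m}(\ln V))$. Equations (12) and (13) then yield the upper bounds in (27) and (28).

For the lower bounds, use the set $\mathcal T_t$ of (19) at bias $a_m$, with

$$
t=\big\lfloor\big(m\ln V+c'g_{a_m}(\ln V)\big)/a_m\big\rfloor .
$$

Its trees are longer than $t$, and $t>l_c$ because $m\kappa=\Lambda(a_m)>a_m$. The quantity in (14) is at least $\exp[c\,g_{a_m}(t)-c'g_{a_m}(\ln V)]$, which diverges for small $c'>0$. So whp $\iota^{(m)}_{\max}\ge t$, and (13) completes the proof.

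### 5.3 The Two Baselines

Table 1 compares the scores. Its numerical entries are values of the closed formulas above.

| | Bond score $l-1$ | Assembly index $\iota$ |
|---|---|---|
| Pressure $\Lambda(a)$ | $\ln4+a$ | $\ln[4e^{2a}/(2e^a-1)]$ |
| $e^{-a_m}$ | $4q^m$ | $1-\sqrt{1-4q^m}$ |
| $\mathcal O/V^{\delta_m}$, crossover phase | periodic $\times(\ln V)^{-3/2}$ | $\exp\Theta(g_a(\ln V))$ |
| $\mathcal O/V^{\delta_m}$, frozen phase | of order $(\ln V)^{-3a/(2a_m)}$ | $\exp\Theta(g_{a_m}(\ln V))$ |
| $a_1,\ a_2$ | $0.057,\ 1.501$ | $0.269,\ 2.133$ |
| Exponent of $\mathcal A^{(2)}_1$ | $0.653$ | $0.314$ |
| $\lim h^{(m)}_{\max}/\ln V$, $m=1,2$ | $17.44,\ 1.33$ | $3.71,\ 0.94$ |

*Table 1: Neutral scaling for $a>0$. The last three rows are at $r=1$. For the bond score, the thresholds, the crossover exponent with its logarithm, and the slope 17.44 were found in [7].*

At $r=1$, bond counting overstates the assembly of [5] by a power of the volume. It also moves the onset of growth. With reuse, $\mathcal A^{(2)}_1$ diverges exactly when $a_1\le1$, that is, when

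$$
r\le\frac{4e(e-1)}{2e-1}\approx4.21 .
$$

The bond-weighted version diverges for $r<4\sqrt{e(e-1)}\approx8.64$.

Equation (28) gives a selection-free threshold for the index. Cronin and Walker [6] estimate such a threshold in a branching model, by equating the mean copy number of one object to the detection limit. There the detection limit shifts the threshold by a constant. In the present network a fixed detection limit $m$ changes the coefficient of $\ln V$, because some of the many improbable species reach $m$ copies by chance. The mean-occupancy value $1/\kappa$ is recovered only as $m\to\infty$.

## 6 Perspectives

The scaling exponents of the closed pool follow from the pressure of the score at every non-negative bias. The law of [7] is the crossover phase of the bond score. Its logarithmic correction does not survive when reuse is allowed, even though the species and their equilibrium are the same.

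Section 3 uses little about binary trees. It needs a monomer, a species count $e^{\Lambda(0)l+o(l)}$, and a conditioned Poisson equilibrium with means $Vrq^l$, mean mass $V$ and $-\ln q>\Lambda(0)$. Equations (7)–(9) therefore hold for regular scores in any network with these properties. Under these hypotheses, this establishes the extension of the scaling exponents to other isomer families that was anticipated in [7].

Three questions remain open. We have found the order of the correction in (16), but not its amplitude. That correction is large, with $\gamma\approx0.84$ at $a=1$, so the limiting exponents are approached slowly and finite-volume data should be compared with the shell sum (5). Second, we have kept $r$ fixed, which excludes the condensation regime where $r\to0$ with $V$. Finally, a driven chemistry may exceed the neutral values (27) and (28), and it would be useful to know how much dissipation this requires.

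## A Moments of the Occupation Factors

Let $n$ be Poisson with mean $\lambda$, and let $1<p\le2$. We bound $\Delta=\mathbb E|f_m(n)-\phi_m(\lambda)|^p$ in three cases.

- For $m=1$, we have $|f_1-\phi_1|\le1$, so $\Delta\le\mathbb E|f_1-\phi_1|\le2\phi_1$.
- For $m=2$ and $\lambda\ge1$, the function $f_2$ is 1-Lipschitz, so its variance is at most $\lambda$. Then $\Delta\le\lambda^{p/2}\le\lambda\le C\phi_2$.
- For $m=2$ and $\lambda\le1$, we use $f_2(n)^p\le n(n-1)$. Then $\Delta\le\lambda^2+\phi_2^p\le C\phi_2$.

## B Shannon Entropy of the Closed Pool

Let $I_x=-\ln(e^{-\lambda}\lambda^{n_x}/n_x!)$ with $\lambda=\lambda_{l(x)}$, and let $I$ be the sum of $I_x$ over long species. The entropy of the long species under $\mathbb P$ equals $\mathbb E_{\mathbb P}I$ minus their relative entropy with respect to $\mathbb Q$. By (10), that relative entropy is $o(1)$. The short species add between $0$ and $4^{l_0}\ln(V+1)=V^{o(1)}$.

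For $\lambda\ge1$, Stirling's bound gives

$$
0\le I_x\le\frac{(n_x-\lambda)^2}\lambda+1+\frac12\ln(1+n_x).
$$

For $\lambda\le1$ we use $I_x=\lambda+n_x\ln(1/\lambda)+\ln n_x!$ directly. Both cases yield

$$
\mathbb E_{\mathbb Q}I_x^{\,j}\le C\min(1,\lambda)\,(1+|\ln\lambda|)^j,\qquad j=1,2 .
$$

Thus (23) applies to the Poisson entropy, and it also gives $\mathrm{Var}_{\mathbb Q}I=O(V^s)$ with $s=\ln4/\kappa$. By (10),

$$
|\mathbb E_{\mathbb P}I-\mathbb E_{\mathbb Q}I|\le\mathbb E_{\mathbb P}|I-\mathbb E_{\mathbb Q}I|\le(1+o(1))\sqrt{\mathrm{Var}_{\mathbb Q}I}=O(V^{s/2}).
$$

Finally, $\mathbb E_{\mathbb Q}I$ differs from the full shell sum by the short shells, which total $V^{o(1)}$. All these errors are negligible against (23).

## C Frozen Phase of the Bond Score

Here $a_m=m\kappa-\ln4$ and $\mathcal N_l\lambda_l^m\asymp V^me^{-a_ml}\,l^{-3/2}$. This is of order one at

$$
l^\dagger=\frac{m\ln V-\frac32\ln\ln V}{a_m},
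$$

and $l^\dagger/l_c\to m\kappa/a_m>1$.

Fix an integer $j>0$. The $\mathbb Q$-mean number of species longer than $l^\dagger+j$ with at least $m$ copies is $O(e^{-a_mj})$. The shell $\lfloor l^\dagger\rfloor-j$ contains no species with $m$ copies with $\mathbb Q$-probability at most $\exp(-ce^{a_mj})$. By (10), $h^{(m)}_{\max}=l^\dagger+O_{\mathbb P}(1)$, and (13) gives the lower bound in (25).

For $a>a_m$, the long species with $l\le l^\dagger+j$ contribute to $\mathcal O^{(m)}_a$ a $\mathbb Q$-mean of at most

$$
\sum_{l\le l^\dagger+j}e^{al}\,\mathcal N_l\lambda_l^m\le C_j\,e^{al^\dagger},
$$

since the terms eventually grow geometrically. The short species contribute at most $V^{m-1+o(1)}$, which is smaller. Markov's inequality and (10), with $j$ taken large, give the upper bound in (25).
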